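\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\WF}{WF}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Zeros of Riemannian random waves]
{Zeros of Riemannian random waves and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Zelditch's limit laws for the real and complex zeros of
Riemannian random waves. The maximum principle takes the place of complex Fourier
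integral operators, and uniqueness of Fourier transforms takes the place of
Tauberian theorems. For real analytic metrics both laws are obtained in full. For
$C^\infty$ metrics the real law is obtained except near points of an aperiodic
manifold through which every geodesic is closed and short.
\end{abstract}

\maketitle

The subject of this note is the pair of theorems of Zelditch \cite{Z1} on the zeros
of Gaussian sums of eigenfunctions. Let $(M,g)$ be a compact connected Riemannian
manifold without boundary, of dimension $m\ge2$, with geodesic flow $G^t$ on
$SM\simeq S^*M$. Let $\{\phi_j\}$ be a real orthonormal basis with
$\Delta\phi_j=\lambda_j^2\phi_j$. A {\it Riemannian random wave} is a sum
$$f_N=\sum_{\lambda_j\in I_N}c_j\phi_j$$
with independent centered Gaussian coefficients of equal variance. The interval
$I_N$ and its frequency $\nu=\nu_N$ are chosen in one of the following ways.
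\begin{itemize}
\item {\it Cutoff.} The metric is arbitrary, $I_N=[0,N]$ and $\nu_N=N$.
\item {\it Fixed frequency, aperiodic.} The periodic vectors have Liouville measure
zero, $I_N=[N,N+1]$ and $\nu_N=N$. We put $T=\infty$.
\item {\it Fixed frequency, Zoll.} $G^T=\mathrm{id}$, with $T>0$ minimal. The
distance from $\lambda_j$ to the progression
$\nu_N=\frac{2\pi}{T}(N+\frac\beta4)$ then tends to zero, where $\beta$ is the
Morse index \cite{CdV}. We select the $N$th cluster by taking
$I_N=[\nu_N-\frac\pi T,\nu_N+\frac\pi T]$.
\end{itemize}
These are the ensembles of \cite[\S1]{Z1}. As recalled there, an analytic metric is
always aperiodic or Zoll. Throughout, $N$ is large.

\subsection{The result on real zeros}

Let $|Z_f|$ be $(m-1)$-dimensional Hausdorff measure on $\{f=0\}$. Put
$\alpha=1/m$ for fixed frequency, $\alpha=1/(m+2)$ for the cutoff, and
$$\kappa=\sqrt{\alpha/\pi}\;\Gamma(\tfrac{m+1}{2})/\Gamma(\tfrac m2).$$
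In the aperiodic case let $F$ be the set of points through which {\it every}
geodesic is closed, with length at most $2\pi$. It is a closed null set.

\begin{maintheo}\label{REAL}
Let $\psi\in C(M)$. If the ensemble is aperiodic and $g$ is not analytic, assume
that $\supp\psi\cap F=\emptyset$. Then:
\begin{enumerate}
\item $\nu_N^{-1}\,\E\langle|Z_{f_N}|,\psi\rangle\to\kappa\int_M\psi\,dV_g$.
\item If $g$ is analytic, $\Var(\nu_N^{-1}\langle|Z_{f_N}|,\psi\rangle)$ is bounded.
\end{enumerate}
\end{maintheo}

Apart from the condition on $F$, discussed below, this is \cite[Theorem 1]{Z1},
whose statement suppresses the constant $\kappa$.

\subsection{The result on complex zeros}

For analytic $g$, let $M_\epsilon=\{\exp_x(i\xi):|\xi|<\epsilon\}$ be any Grauert
tube to which the coefficients of $\Delta$ continue holomorphically. Every small
$\epsilon$ qualifies. Let $r=\sqrt\rho=|\xi|_g$ be the tube function. The
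eigenfunctions continue to $M_\epsilon$, and $[Z_{f_N^\C}]$ denotes the current of
integration over the zeros of the continuation of $f_N$.

\begin{maintheo}\label{COMPLEX}
If $g$ is analytic, then in each ensemble
$$\nu_N^{-1}\,\E[Z_{f_N^\C}]\to\frac i\pi\,\ddbar r\qquad\mbox{weakly on }M_\epsilon .$$
The currents $\nu_N^{-1}[Z_{f_N^\C}]$ also converge to this limit almost surely.
\end{maintheo}

The first assertion is \cite[Theorem 3]{Z1}.

\subsection{The ideas in the proof}

Both theorems concern the vector of eigenfunctions
$$\Phi_N=b_N^{-1/2}(\phi_j)_{\lambda_j\in I_N},\qquad
b_N=(2\pi)^{-m}\operatorname{Vol}\{\xi\in\R^m:|\xi|\in I_N\}.$$
Scalar factors do not affect zeros, so we take $f_N=\langle\bc,\Phi_N\rangle$ with
$\bc$ a standard Gaussian vector. In \S\ref{SPEC} we find the size of the
derivatives of $\Phi_N$ at almost every real point. All the microlocal analysis
takes place on $M$ and uses only two textbook properties of $e^{it\sqrt\Delta}$.

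Theorem \ref{COMPLEX} amounts to $\nu^{-1}\log|\Phi_N|\to r$. For the upper bound we
evaluate the eigenvalue equation at a maximum point of $|\Phi_N|$ divided by a
barrier. For the lower bound, a deficit on an open set would lower the exponential
type of $\Phi_N$ along a complex geodesic. Its high derivatives along the real
geodesic would then be smaller than \S\ref{SPEC} allows. The proof of Theorem
\ref{COMPLEX} does not use \S\ref{REALSEC}.

\subsection{Discussion}

The proof of Theorem \ref{COMPLEX} in \cite{Z1} uses Boutet de Monvel's description
\cite{Bou,Le} of the Poisson operator as a complex Fourier integral operator, and
the symbol calculus for its composition with Toeplitz operators. The later and finer
asymptotics in \cite{Z2,CR,P} also rest on the complexified wave kernel. We retain
the Poincar\'e--Lelong reduction of \cite{ShZ,Z1}. Restriction to complex geodesics
is an idea from \cite{Z3}, and Lemma \ref{LOWER} is a local form of Bernstein's
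inequality; see \cite{T} for a recent account of such inequalities. Proposition
\ref{BW} uses the comparison method familiar from viscosity solutions of eikonal
equations. We have not found this application of it in the literature.

Asymptotics like those of Proposition \ref{WEYL} are known \cite{SV,CH1,Z4}, and
they are combined with the Kac--Rice formula in \cite{CH2}. Our proof uses the
microlocal cutoff of Ivrii and Sogge--Zelditch \cite{SoZ}, but it needs no two-term
expansion and treats aperiodic and Zoll metrics together. For Lemma \ref{LOOPS}
compare \cite[\S1.8]{SV} and \cite{KSW}. The use of Jensen's formula for nodal
volumes comes from \cite{DF}. It was extended to sums of eigenfunctions in
\cite{JL}, and concentration of random nodal volume on analytic manifolds is studied
in \cite{KSW}. Much stronger variance bounds hold under further hypotheses
\cite{CH2,ST}.

One case of \cite[Theorem 1(1)]{Z1} is {\it not} recovered. For unit intervals on a
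smooth, non-analytic, aperiodic manifold with $F\ne\emptyset$, we do not exclude
concentration of nodal measure at $F$. The argument of \cite{Z1} does not exclude it
either. It relies on the assertion \cite[Proposition 2.3(A)]{Z1} that $|\Phi_N|\to1$
at every point, and this can fail. Take a non-round ellipsoid of revolution whose
poles are at distance $L<\pi/2$. Only rotation invariant eigenfunctions are nonzero
at a pole, and their frequencies have density $L/\pi<1/2$. So $\Phi_N$ vanishes
there for infinitely many $N$. Theorem \ref{REAL} covers this example, since it is
analytic. For smooth metrics a deterministic substitute seems unlikely, in view of
the announced counterexamples to Yau's upper bound \cite{O}. Note that $F$ is empty
after rescaling $g$, that is, after widening the intervals by a fixed factor.

\section{\label{SPEC}Spectral projections in the real domain}

\subsection{Geodesic loops}

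Call $x\in M$ {\it regular} if almost no $v\in S_xM$ satisfies $\gamma_v(t)=x$ for
some $0<|t|<T$. Here $\gamma_v$ is the geodesic with initial velocity $v$. In the
cutoff ensemble we call every point regular.

\begin{lem}\label{LOOPS}
Almost every point is regular.
\end{lem}

\begin{proof}
The vectors of period less than $T$ form a null set. In the aperiodic case this is
the hypothesis. In the Zoll case each is fixed by some $G^{T/p}$ with $p\ge2$, and
$G^{T/p}$ is a nontrivial isometry of the connected manifold $SM$ for any flow
invariant metric.

Let $v$ be any other vector, and suppose $\gamma_v(s)=\gamma_v(s')$ with
$0<|s-s'|<T$. The two velocities are not equal. They are not opposite, or else the
velocity at time $(s+s')/2$ would vanish. So they are linearly independent, and such
pairs $(s,s')$ are isolated. Thus $G^sv$ starts a loop of length less than $T$ for
only countably many $s$. By invariance of Liouville measure and Fubini's theorem,
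the vectors that start such loops form a null set. A second use of Fubini's theorem
proves the lemma.
\end{proof}

\subsection{Smoothed sums}

Let $P=\sqrt\Delta$. Let $A$ be a classical pseudodifferential operator of order
$k\ge0$ with principal symbol $a$, and put
$$\|a\|_x^2=(2\pi)^{-m}\int_{S_x^*M}|a|^2,\qquad
\mu^A_{\lambda,x}=\lambda^{1-m-2k}\sum_j|A\phi_j(x)|^2\,\delta_{\lambda_j-\lambda}.$$
For a Schwartz function $\chi$,
\begin{equation}\label{FT}
\int\chi\,d\mu^A_{\lambda,x}=\frac{\lambda^{1-m-2k}}{2\pi}
\int\hat\chi(t)\,e^{-it\lambda}\,(Ae^{itP}A^*)(x,x)\,dt .
\end{equation}
We use the small time parametrix and the propagation of singularities
\cite{H1,DG}, in the following form.
\begin{itemize}
\item[(W1)] There is $t_0>0$ such that for $|t|<t_0$, modulo smooth functions,
$$(Ae^{itP}A^*)(x,x)=(2\pi)^{-m}\int_{T_x^*M}e^{it|\xi|}p(t,x,\xi)\,d\xi,$$
where $p$ is a classical symbol of order $2k$ with principal part $|a|^2$ at $t=0$.
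\item[(W2)] The kernel of $Ae^{itP}A^*$ is smooth in $(t,x,y)$ on the set of times
for which $G^t\WF(A)\cap\WF(A)=\emptyset$.
\end{itemize}

Suppose $\hat\chi\in C_c^\infty(-t_0,t_0)$. Insert (W1) into \eqref{FT} and write
$|\xi|=\lambda+s$. The $t$ integral is $O((1+|\xi|)^{2k}(1+|s|)^{-n})$ for every
$n$. Dominated convergence and Fourier inversion in $s$ give
\begin{equation}\label{SHORT}
\int\chi\,d\mu^A_{\lambda,x}\to\|a\|_x^2\int\chi
\qquad\mbox{as $\lambda\to\infty$, uniformly in }x .
\end{equation}
Choosing such a $\chi$ with $\chi\ge1_{[0,1]}$, we get for $\lambda\ge1$
\begin{equation}\label{TEMP}
\mu^A_{\lambda,x}([s,s+1])\le C_A(1+|s|)^{m-1+2k}.
\end{equation}
Now let $x_N\to x$ and write $\mu_N^A=\mu^A_{\nu_N,x_N}$. The same choice gives
$\limsup\mu_N^A([s,s+1])\le C\|a\|_x^2$, with $C$ independent of $A$ and $s$.
Hence, for every Schwartz function $\chi$,
\begin{equation}\label{UPPER}
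\limsup\int|\chi|\,d\mu_N^A\le C_\chi\|a\|_x^2 .
\end{equation}

\begin{lem}\label{LONG}
Let $\hat\chi\in C_c^\infty(\R)$. Let $V\subset S_x^*M$ be an open set with
$G^tV\cap V=\emptyset$ for all nonzero $t\in\supp\hat\chi$. Then, with $C_\chi$
independent of $A$,
$$\limsup\Big|\int\chi\,d\mu^A_N-\|a\|_x^2\int\chi\,\Big|
\le C_\chi\|a\|_x\,\|a1_{V^c}\|_x .$$
\end{lem}

\begin{proof}
By \eqref{SHORT} we may assume that $\hat\chi$ vanishes near $0$, so that
$\int\chi=0$. Take $q\in C_c^\infty(V)$ with $0\le q\le1$. By compactness it is the
restriction to $S_x^*M$ of the symbol of an operator $Q$ of order $0$ with
$G^t\WF(Q)\cap\WF(Q)=\emptyset$ for $t\in\supp\hat\chi$. Then
$\int\chi\,d\mu_N^{QA}\to0$ by (W2) and \eqref{FT}. Also
$$\big||A\phi_j|^2-|QA\phi_j|^2\big|\le|(I-Q)A\phi_j|\,(|A\phi_j|+|QA\phi_j|).$$
So Cauchy--Schwarz and \eqref{UPPER} give
$\limsup|\int\chi\,d\mu^A_N|\le2C_\chi\|(1-q)a\|_x\|a\|_x$. Let $q$ increase to $1_V$.
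\end{proof}

\subsection{Sharp intervals}

Let $\sigma$ be the uniform probability measure on the unit sphere of $T_x^*M$ for
fixed frequency, and on the unit ball for the cutoff.

\begin{prop}\label{WEYL}
We have $|A\Phi_N|\le C_A\nu_N^k$ on $M$. If $x$ is regular and $x_N\to x$, then
$$\nu_N^{-2k}|A\Phi_N(x_N)|^2\to\int|a|^2\,d\sigma .$$
\end{prop}

\begin{proof}
For fixed frequency the bound follows from \eqref{TEMP}. The limit says that
$\mu_N^A(J)\to|J|\,\|a\|_x^2$, where $J$ is the fixed interval $I_N-\nu_N$. By
\eqref{TEMP}, every subsequence of $\mu^A_N$ has a further subsequence converging,
against continuous functions of rapid decay, to a positive measure $\mu$. Given
$\hat\chi\in C_c^\infty(-T,T)$, let $V$ be the set of directions that do not return
to $x$ at any nonzero time in $\supp\hat\chi$. It is open and of full measure, so
Lemma \ref{LONG} gives
$$\int\chi\,d\mu=\|a\|_x^2\int\chi .$$
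In the aperiodic case $T=\infty$, and therefore $\mu=\|a\|_x^2\,ds$. In the Zoll
case $\mu$ is carried by $\frac{2\pi}{T}\Z$. Choose a real even
$\hat\chi_0\in C_c^\infty(-T,T)$ with $\sum_n\hat\chi_0(t+nT)=2\pi/T$. Then
\begin{equation}\label{CHI0}
\chi_0(2\pi n/T)=\delta_{n0},\qquad\int\chi_0=2\pi/T,
\end{equation}
so $\mu(\{0\})=\frac{2\pi}T\|a\|_x^2$. In both cases $\mu(J)=|J|\,\|a\|_x^2$ and
$\mu(\partial J)=0$, which proves the limit.

For the cutoff, take $\int\chi=1$ in \eqref{SHORT}, multiply by $\lambda^{m-1+2k}$
and integrate over $1\le\lambda\le N$. The weight
$\int_1^N\chi(\lambda_j-\lambda)\,d\lambda$ differs from $1_{[0,N]}(\lambda_j)$ by an
error that decays rapidly in $\min(\lambda_j,|\lambda_j-N|)$. By \eqref{TEMP} the
total error is $O(N^{m-1+2k})$. Thus, uniformly in $x$,
$$N^{-m-2k}\sum_{\lambda_j\le N}|A\phi_j(x)|^2\to\frac{\|a\|_x^2}{m+2k}
=(2\pi)^{-m}\int_{|\xi|\le1}|a|^2\,d\xi.\qedhere$$
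\end{proof}

\section{\label{REALSEC}Real zeros: Proof of Theorem \ref{REAL}}

\subsection{The density of zeros}

On the set where $\Phi_N\neq0$ put $u_N=\Phi_N/|\Phi_N|$. The field
$\langle\bc,u_N\rangle$ has unit variance, so at each point it is independent of its
differential. The Kac--Rice formula \cite[Chapter 6]{AW} says that on this set
\begin{equation}\label{KR}
\E|Z_{f_N}|=K_N\,dV_g,\qquad
K_N=(2\pi)^{-1/2}\,\E|\langle\bc,du_N\rangle|\le|d\Phi_N|/|\Phi_N| .
\end{equation}

Let $x$ be regular, and let $e$ be a unit vector in normal coordinates at $x$. By
Proposition \ref{WEYL}, $|\Phi_N|^2$ tends to $1$ both at $x$ and at $x+se/\nu$, and
its second derivatives are $O(\nu^2)$. Taylor's formula gives
$\limsup\nu^{-1}\big|\partial_e|\Phi_N|^2(x)\big|\le Cs$ for every $s>0$, so
$\partial_e|\Phi_N|(x)=o(\nu)$. Hence at $x$
$$\nu^{-2}|\partial_eu_N|^2
=\frac{|\partial_e\Phi_N|^2-(\partial_e|\Phi_N|)^2}{\nu^2|\Phi_N|^2}
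\to\int\langle e,\xi\rangle^2d\sigma=\alpha .$$
So $\nu^{-1}\langle\bc,du_N\rangle$ has limiting covariance $\alpha I$. A standard
Gaussian vector in $\R^m$ has mean length
$\sqrt2\,\Gamma(\frac{m+1}2)/\Gamma(\frac m2)$, and therefore $K_N(x)/\nu\to\kappa$.

Let $\Omega$ be the open set of points having a neighborhood on which
$|\Phi_N|\ge\frac12$ for all large $N$. It contains every regular point, because
Proposition \ref{WEYL} allows arbitrary $x_N\to x$. On each compact subset of
$\Omega$ the functions $K_N/\nu$ are bounded for large $N$, so they converge to
$\kappa$ in $L^1$. This proves (1) whenever $\Omega=M$, in particular for the cutoff.

In general $\supp\psi\setminus\Omega$ is a compact null set. It can be covered by
finitely many balls, centered in it, whose radii have $\sum\delta_i^m$ as small as we
please. So (1) follows once we show that
\begin{equation}\label{NOCONC}
\limsup_{N\to\infty}\nu^{-1}\,\E|Z_{f_N}|(B(x,\delta))\le C\delta^m
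\end{equation}
for small $\delta$, locally uniformly in $x\in\supp\psi$.

\subsection{Counting zeros on rays}

Work in a coordinate chart. Fix a basis of unit vectors $e_1,\dots,e_m$, then a large
$R$, and take any points $y_i\in B(x-R\delta e_i,\delta)$. Let $n_i(\theta)$ be the
number of zeros of $f_N$ on $(y_i+\R_+\theta)\cap B(x,\delta)$. We claim that, if
$f_N\not\equiv0$,
\begin{equation}\label{CROFTON}
|Z_{f_N}|(B(x,\delta))\le C\delta^{m-1}\sum_{i=1}^m\int_{S^{m-1}}n_i(\theta)\,d\theta .
\end{equation}
Indeed, each eigencomponent of $f_N$ is a polynomial in $\Delta$ applied to $f_N$,
so by unique continuation $f_N$ has no zero of infinite order. Its zero set
therefore lies in the countably many hypersurfaces
$\{\partial^\ell f_N=0,\ d\partial^\ell f_N\ne0\}$, where $\ell$ is a multi-index. At
a point $z\in B(x,\delta)$ of a hypersurface with unit normal $\mathbf n$, radial
projection from $y_i$ has Jacobian $|\mathbf n\cdot\theta_i|/|z-y_i|^{m-1}$, where
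$\theta_i=(z-y_i)/|z-y_i|=e_i+O(1/R)$. These Jacobians sum to at least
$c\,\delta^{1-m}$, and the area formula gives \eqref{CROFTON}.

\subsection{Analytic metrics}

Use an analytic chart and choose the $y_i$ regular. The growth bound \eqref{GROWTH},
proved independently in \S\ref{TUBE}, gives $|f_N|\le C|\bc|e^{C\delta\nu}$ on the
complex ball of radius $2(R+2)\delta$ about $y_i$. Jensen's formula for
$z\mapsto f_N(y_i+z\theta)$ yields
$$n_i(\theta)\log2\le C\delta\nu+C+\log|\bc|-\log|f_N(y_i)| .$$
Here $\E|\bc|^2=O(\nu^m)$, and $f_N(y_i)$ is Gaussian with variance tending to $1$.
So the right side has root mean square at most $C\delta\nu+O(\log\nu)$. By
\eqref{CROFTON},
$$\limsup\nu^{-1}\Big(\E\,|Z_{f_N}|(B(x,\delta))^2\Big)^{1/2}\le C\delta^m .$$
This proves \eqref{NOCONC}. Covering $M$ by finitely many balls, it also proves (2).

\subsection{Smooth metrics}

It remains to prove \eqref{NOCONC} for fixed frequency near a point $x_0$, where
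$x_0\notin F$ in the aperiodic case. In that case choose $v\in S_{x_0}M$ having no
period in $(0,2\pi]$.

In the Zoll case choose $v\in S_{x_0}M$ of least period $T$. Such a vector exists.
Otherwise, by Baire's theorem, some $G^{T/p}$ with $p\ge2$ fixes an open cone in
$T_{x_0}^*M$. Its differential at a point of the cone is symplectic and is the
identity on a Lagrangian subspace, so it is unipotent. Having finite order, it is the
identity. As $G^{T/p}$ is an isometry of $SM$, this contradicts the minimality of $T$.

\begin{lem}\label{JET}
In normal coordinates at $x_0$, there are $k$ and $c>0$ such that
$$\sum_{l=0}^k\nu^{-l}|\partial_\theta^l\Phi_N(y)|\ge c$$
for all $y$ near $x_0$, all unit vectors $\theta$ near $v$ and all large $N$.
\end{lem}

\begin{proof}
In the Zoll case let $\chi=\chi_0$, as in \eqref{CHI0}. In the aperiodic case we
borrow a device of Ingham \cite{I}. Take $L>\pi$ such that $v$ has no period in
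$(0,2L]$. Let $\hat h\in C_c^\infty(-L,L)$ be real, even and close in $H^1(-L,L)$ to
$\cos(\pi t/2L)$, and put $\chi(s+\frac12)=(\frac14-s^2)h(s)^2$. Then $\chi\le0$
outside $(0,1)$. By Plancherel's formula $\int\chi>0$, since $(\pi/2L)^2<\frac14$.

In both cases a small neighborhood $V$ of $v$ in $S_{x_0}^*M$ satisfies the
hypothesis of Lemma \ref{LONG}. Let
$$A=\sum_{l=0}^k\binom kl(-i\partial_v)^lP^{-l},$$
cut off to the chart, with $P^{-1}=0$ on constants. This operator has order $0$ and
symbol $a=(1+\langle v,\xi\rangle)^k$ on $S^*_{x_0}M$. The ratio
$\|a1_{V^c}\|_{x_0}/\|a\|_{x_0}$ tends to $0$ as $k\to\infty$. So for some fixed $k$
and every sequence $x_N\to x_0$, each limit $\mu$ of $\mu_N^A$ has $\int\chi\,d\mu>0$.
Outside the interior of $J$ we have $\chi\le0$ on $\supp\mu$, so $\mu$ charges the
interior of $J$. Thus $\liminf|A\Phi_N(x_N)|>0$. Since $\lambda_j\sim\nu$ on $I_N$,
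the lemma follows for $\theta=v$. The upper bound in Proposition \ref{WEYL} extends
it to nearby $\theta$.
\end{proof}

In \eqref{CROFTON} take all the $e_i$ close to $v$, so that every ray meeting
$B(x,\delta)$ has direction near $v$. Cut its chord into $O(1+\delta\nu)$ pieces of
length at most $c'/\nu$, with $c'$ small. By Lemma \ref{JET} and Proposition
\ref{WEYL}, on each piece there is an $l\le k$ with
$|\partial_\theta^l\Phi_N|\ge c''\nu^l$ throughout. The one-dimensional form of
\eqref{KR} shows that $\partial_\theta^lf_N$ has $O(1)$ zeros there in expectation.
By Rolle's theorem $f_N$ has at most $l$ more. Hence
$\E\,n_i(\theta)\le C(1+\delta\nu)$, and \eqref{NOCONC} follows. This completes the
proof of Theorem \ref{REAL}. \qed

\section{\label{TUBE}Growth of eigenfunctions in the Grauert tube}

From now on $g$ is analytic. We need two geometric facts \cite{GS,LS}. First, each
unit speed geodesic $\gamma$ continues holomorphically to the strip
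$|\operatorname{Im}z|<\epsilon$, with $r(\gamma(z))=|\operatorname{Im}z|$, and these
curves fill $M_\epsilon$. Second, $r^2$ is real analytic, and near $M$ we have
$-4r(\zeta)^2=d^2(\zeta,\bar\zeta)$, where $d^2$ is the continuation of the squared
distance. The real identity $|\nabla_xd^2|^2=4d^2$ therefore continues to
\begin{equation}\label{EIK}
\sum g^{ab}\,\partial_ar\,\partial_br=-\tfrac14
\qquad\mbox{on }M_\epsilon\setminus M,
\end{equation}
where $\partial_a=\partial/\partial\zeta_a$. In particular the level sets of $r$ are
noncharacteristic for $\Delta$. Holomorphic solutions continue across
noncharacteristic real hypersurfaces (Zerner's theorem, \cite[Theorem 9.4.7]{H2}), so
every eigenfunction continues to $M_\epsilon$. We use the same symbol for the
continuation.

\begin{prop}\label{BW}
For each $\tau_0\in(0,\epsilon)$ there is a constant $C$ with the following property.
If $\Phi=(\phi_1,\dots,\phi_n)$ is any finite vector of eigenfunctions with
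frequencies at most $\lambda$, then
$$|\Phi(\zeta)|\le e^{(\lambda+C)r(\zeta)}\max_M|\Phi|
\qquad\mbox{for }r(\zeta)\le\tau_0 .$$
\end{prop}

\begin{proof}
Let $L(\tau)=\log\max_{r=\tau}|\Phi|$. By the three lines theorem on each complex
geodesic, $L$ is convex on $[0,\epsilon)$. So it suffices to bound its right
derivative at $\tau_0$ by $\lambda+C$. Fix $\tau_1\in(\tau_0,\epsilon)$ and consider
the barrier
$$H(\tau)=\lambda\tau-K\log(\tau_1-\tau),\qquad K>0.$$
The function $|\Phi|e^{-H(r)}$ attains a maximum on $\{\tau_0\le r<\tau_1\}$. We show
that, for a large $K$ independent of $\Phi$ and $\lambda$, it does so only on
$r=\tau_0$. Then $L-H$ is largest at $\tau_0$, so
$L'(\tau_0+)\le\lambda+K/(\tau_1-\tau_0)$, as required.

Suppose the maximum occurs at $\zeta$ with $r(\zeta)>\tau_0$. Put
$f=\sum_j\overline{\phi_j(\zeta)}\,\phi_j$, and $w=\log f$ near $\zeta$. By
Cauchy--Schwarz, $\operatorname{Re}w-H(r)$ has a local maximum at $\zeta$. Use one of
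finitely many fixed charts covering $\{\tau_0\le r\le\tau_1\}$. The first and second
derivative tests give, at $\zeta$,
$$\partial_aw=2H'\partial_ar,\qquad
\operatorname{Re}\sum\partial_a\partial_bw\;z_az_b\le C(H'+H'')|z|^2
\quad(z\in\C^m).$$
Replacing $z$ by $e^{i\theta}z$, we see that $|\partial_a\partial_bw|\le C(H'+H'')$.
Now $\Delta$ equals $-\sum g^{ab}\partial_a\partial_b$ plus a first order operator, so
\eqref{EIK} gives
$$\lambda^2\ \ge\ \frac{\sum\lambda_j^2|\phi_j(\zeta)|^2}{|\Phi(\zeta)|^2}
=\frac{\Delta e^w}{e^w}(\zeta)\ \ge\ H'^2-C_1(H'+H''),$$
where $C_1$ does not depend on $\Phi$, $\lambda$ or $K$. Put
$q=1/(\tau_1-r(\zeta))\ge1/\tau_1$. Then $H'=\lambda+Kq$ and $H''=Kq^2\le qH'$, so
$$KqH'\le H'^2-\lambda^2\le C_1(H'+H'')\le C_1(\tau_1+1)\,qH' .$$
This is impossible if $K>C_1(\tau_1+1)$.
\end{proof}

Since $\Phi_N$ is bounded on $M$ by Proposition \ref{WEYL}, on each compact subset of
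$M_\epsilon$ we have
\begin{equation}\label{GROWTH}
\log|\Phi_N|\le\nu_Nr+C .
\end{equation}

\section{Complex zeros: Proof of Theorem \ref{COMPLEX}}

Put $U_N=\nu_N^{-1}\log|\Phi_N|$. This function is plurisubharmonic.

\begin{lem}\label{LOWER}
For every nonempty open $W\subset M_\epsilon$ we have
$\liminf_N\sup_W(U_N-r)\ge0$.
\end{lem}

\begin{proof}
Suppose that $U_N\le r-\eta$ on $W$ along a subsequence, with $\eta>0$. Regular
points are dense. So there are a geodesic $\gamma$ with $\gamma(0)$ regular, and
$a,\tau>0$, such that $\gamma(t+i\tau)\in W$ for $|t|\le a$. On the rectangle
$|t|\le a$, $0\le y\le\tau$, the harmonic function
$$h(t+iy)=\cos\Big(\frac{\pi t}{2a}\Big)\frac{\sinh(\pi y/2a)}{\sinh(\pi\tau/2a)}$$
is at most $1$ on the top and vanishes on the other three sides. By \eqref{GROWTH}
and the maximum principle,
$$\log|\Phi_N(\gamma(t+iy))|\le C+\nu\,(y-\eta h(t+iy))$$
on the rectangle. We have $h\ge cy$ for $|t|\le a/2$, and $\Phi_N\circ\gamma$ is real
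on the real axis. Hence there is $\theta\in(0,1)$ such that
$$|\Phi_N(\gamma(z))|\le e^{C+\theta\nu|z|}\qquad\mbox{for }|z|\le\min(a/2,\tau).$$
For fixed $k\ge1$ and large $N$, Cauchy's estimate on the circle $|z|=k/(\theta\nu)$
gives
$$\nu^{-k}|(\Phi_N\circ\gamma)^{(k)}(0)|\le e^C\,k!\,(e/k)^k\,\theta^k .$$
Apply Proposition \ref{WEYL} to $A=X^k$, where $X$ is a vector field extending
$\gamma'$ near $\gamma(0)$. Letting $N\to\infty$ we obtain
$$\Big(\int\langle\gamma'(0),\xi\rangle^{2k}\,d\sigma\Big)^{1/2}
\le e^C\,k!\,(e/k)^k\,\theta^k .$$
Take $k$th roots and let $k\to\infty$. The left side tends to $1$ and the right side
to $\theta<1$, a contradiction.
\end{proof}

\begin{prop}\label{L1}
$U_N\to r$ in $L^1_{\rm loc}(M_\epsilon)$.
\end{prop}

\begin{proof}
Let $B$ be a coordinate ball of small radius $\delta$. By Lemma \ref{LOWER} there are
$\zeta_N\in B$ with $U_N(\zeta_N)\ge r(\zeta_N)-o(1)$. The function $r+C/\nu-U_N$ is
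nonnegative by \eqref{GROWTH}. Since $r$ is locally Lipschitz, the sub-mean value
inequality bounds its average over $B(\zeta_N,2\delta)\supset B$ by $C\delta+o(1)$.
Hence $\limsup\int_B|U_N-r|\le C\delta^{2m+1}$. Cover a given compact set by
$O(\delta^{-2m})$ such balls and let $\delta\to0$.
\end{proof}

At any point where $\Phi_N\ne0$, the random variable $Y_N=f_N/|\Phi_N|$ has
$\E|Y_N|^2=1$. Its real or its imaginary part is therefore a centered Gaussian of
variance at least $\frac12$. It follows that $\E(\log|Y_N|)^2$ is bounded by an
absolute constant. So for compact $K\subset M_\epsilon$,
$$\E\int_K\big|\nu_N^{-1}\log|f_N|-U_N\big|^2\le C_K\,\nu_N^{-2},$$
and the right side is summable in $N$. By Proposition \ref{L1},
$\nu_N^{-1}\log|f_N|\to r$ in $L^1(K)$, both in mean and almost surely. Theorem
\ref{COMPLEX} now follows from the Poincar\'e--Lelong formula
$[Z_{f_N^\C}]=\frac i\pi\ddbar\log|f_N|$. \qed

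\end{document}
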